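\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EA}{\mathsf{EA}}

\begin{document}

\title[Extremely Amenable Wreath Products]{Extremely Amenable Wreath Products and Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Li proved that graph isomorphism is Borel reducible to topological isomorphism of extremely amenable non-Archimedean Polish groups. We give a short proof of their theorem, using wreath products with $\Aut(\Q,<)$. The reduction rests only on the extreme amenability of $\Aut(\Q,<)$ and on elementary group theory.
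\end{abstract}

\maketitle

\section{Introduction}

A topological group is \emph{extremely amenable} if it fixes a point whenever it acts continuously on a nonempty compact Hausdorff space. Pestov \cite{Pestov} deduced from the finite Ramsey theorem that $\Aut(\Q,<)$ has this property, and Kechris--Pestov--Todorcevic \cite{KPT} obtained many more examples from structural Ramsey theory. These examples are automorphism groups of countable structures. Up to topological isomorphism, such groups are the closed subgroups of $S_\infty$, or equivalently the non-Archimedean Polish groups \cite[Section 1.5]{BK}. Gao--Li--Li \cite{GLL} asked how many of them, up to isomorphism, are extremely amenable.

Their answer is stated in terms of Borel reducibility. An equivalence relation $E$ on a standard Borel space $X$ is \emph{Borel reducible} to an equivalence relation $F$ on a standard Borel space $Y$ if some Borel map $f\colon X\to Y$ satisfies $xEx'\iff f(x)Ff(x')$. \emph{Graph isomorphism} is the isomorphism relation on graphs with vertex set $\N$. It has continuum many classes, it is not Borel, and every isomorphism relation of countable structures is Borel reducible to it \cite{FS}. We give a new proof of the following two results.

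\begin{theorem}[Gao--Li--Li \cite{GLL}]\label{thm:main}
Graph isomorphism is Borel reducible to topological isomorphism of extremely amenable closed subgroups of $S_\infty$.
\end{theorem}

\begin{corollary}[\cite{GLL}]\label{cor:main}
Topological isomorphism of extremely amenable closed subgroups of $S_\infty$ has continuum many classes, and is analytic but not Borel.
\end{corollary}

Theorem~\ref{thm:main} belongs to the program of Kechris--Nies--Tent \cite{KNT} on the isomorphism problem for Borel classes of closed subgroups of $S_\infty$. For procountable groups, isomorphism is now known to be universal analytic, by work of Gao--He--Nies--Paolini (see the introduction of \cite{GP}) and of Dai--Deng--Shi--Wu--Yang \cite{DDSWY}. Those results do not apply here, since a nontrivial procountable group is never extremely amenable.

The proof in \cite{GLL} passes from graphs to linear orders, then to sets of distances, and then to automorphism groups of ordered Urysohn spaces. It uses the Friedman--Stanley theorem on linear orders, Ne\v{s}et\v{r}il's Ramsey theorem for metric spaces, and an analysis of open subgroups based on Slutsky's extension theorem for partial isometries. We need none of these. Put $A=\Aut(\Q,<)$. Our reduction has two steps:
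$$\Gamma\ \longmapsto\ H_\Gamma\ \longmapsto\ A\wr H_\Gamma .$$
The permutation group $H_\Gamma$ is always a copy of $A^\N$, so it is extremely amenable. The graph is stored in its action, which has one infinite orbit for each vertex and one for each edge. The wreath product preserves extreme amenability and turns this action into an invariant of the topological group. Since our groups are different, we do not recover the classification of the automorphism groups of ordered Urysohn spaces that is also proved in \cite{GLL}.

The tools we combine are known. Recognizing the base of a wreath product inside the group is a classical idea; see Neumann \cite{Neumann}. Our Lemma~\ref{lem:minimal} is a topological version of the usual computation of the socle of a wreath product. Silcock \cite{Silcock} coded partial orders into the normal subgroups of generalized wreath products of simple groups. Pinsky \cite{Pinsky} applied that coding in the descriptive set theory of countable groups, and this is the earlier use of wreath products closest to ours. The argument for extreme amenability is taken from \cite[Section 6]{KPT}. Laskowski--Ulrich \cite{LU} reduced graph isomorphism to conjugacy of closed subgroups of $S_\infty$, using automorphism groups of trees; our first step is such a reduction with extremely amenable values.

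Section~\ref{sec:2} collects background facts, with short proofs. Section~\ref{sec:3} shows that $A\wr H$ inherits extreme amenability from $H$ and determines $H$ up to conjugacy. Section~\ref{sec:4} defines $H_\Gamma$ and proves Theorem~\ref{thm:main}.

\medskip
{\it AI statement.} The proof and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:2}

Nothing in this section is new.

\subsection{The group $\Aut(\Q,<)$}
For a countable set $I$, let $\Sym(I)$ be the Polish group of permutations of $I$ with the topology of pointwise convergence. Thus $S_\infty=\Sym(\N)$. Throughout, $A$ is the closed subgroup $\Aut(\Q,<)$ of $\Sym(\Q)$. The following is a standard commutator argument; compare Higman \cite{Higman}.

\begin{lemma}\label{lem:simple}
The only closed normal subgroups of $A$ are $1$ and $A$. In particular, as $A$ is nonabelian, its center is trivial.
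\end{lemma}

\begin{proof}
We show that every normal subgroup $N\neq 1$ is dense. Let $a\in A$ and let $F\subseteq\Q$ be finite. Choose rationals $u<v$ with $F\cup a(F)\subseteq(u,v)$. By piecewise linear interpolation there is $b\in A$ that agrees with $a$ on $F$ and is the identity outside $(u,v)$. Some element of $N$ moves some point upward. Conjugating it by an increasing affine map, we get $g\in N$ with $g(u)=v$. For $x\in F$ we have $g(x)>v$, so $b$ fixes $g(x)$. Hence the element $(bg^{-1}b^{-1})g$ of $N$ sends $x$ to $b(x)=a(x)$.
\end{proof}

\subsection{Extreme amenability}
Ramsey theory enters the reduction only through the next theorem.

\begin{theorem}[Pestov \cite{Pestov}]\label{thm:Pestov}
The group $A$ is extremely amenable.
\end{theorem}

\begin{lemma}[{cf.\ \cite[Lemma 6.7]{KPT}}]\label{lem:closure}\
\begin{enumerate}
\item[\rm (i)] Suppose that a topological group $G$ equals $BK$, where $B$ and $K$ are extremely amenable subgroups and $B$ is normal. Then $G$ is extremely amenable.
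\item[\rm (ii)] The group $A^\N$ is extremely amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the group in question act continuously on a nonempty compact Hausdorff space.

(i) The set of $B$-fixed points is nonempty and compact. It is $K$-invariant because $B$ is normal. So it contains a $K$-fixed point, which is fixed by $G$.

(ii) By Theorem~\ref{thm:Pestov}, (i) and induction, the subgroups $A^n\leq A^\N$ are extremely amenable. Their fixed point sets form a decreasing sequence of nonempty compact sets. A point of the intersection is fixed by the dense subgroup $\bigcup_n A^n$, and hence by $A^\N$.
\end{proof}

\subsection{Descriptive set theory}
The closed subgroups of $S_\infty$ form a standard Borel space, whose $\sigma$-algebra is generated by the sets
$$\{G: g(\bar x)=\bar y\text{ for some }g\in G\},\qquad \bar x,\bar y\in\N^n,\ n\geq1.$$
Topological isomorphism is an analytic relation on this space \cite{KNT}. Write $\EA$ for the set of extremely amenable closed subgroups, and $\cong_\EA$ for topological isomorphism on $\EA$.

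The next fact is due to Iwanow--Majcher-Iwanow \cite{Nies} and was proved again in \cite{GLL}. It shows that $\EA$ is a standard Borel space, and plays no part in the reduction itself. As in \cite{GLL}, we derive it from a coloring criterion.

\begin{proposition}\label{prop:Borel}
The set $\EA$ is Borel, and so $\cong_\EA$ is analytic.
\end{proposition}

\begin{proof}
By \cite[Proposition 4.2]{KPT}, a closed subgroup $G\leq S_\infty$ is extremely amenable if and only if, for every open subgroup $V$ and finite $F\subseteq G/V$, every finite coloring of $G/V$ is constant on some translate $gF$ with $g\in G$. Colorings pull back when $V$ is made smaller, so it suffices to consider stabilizers $V$ of tuples. Thus $G\in\EA$ if and only if, for all $n,k\geq1$ and every finite subset $F$ of a $G$-orbit in $\N^n$, every $k$-coloring of $\N^n$ is constant on some $gF$.

By compactness of the space of $k$-colorings, the last clause says that there are finite sets $F_1,\dots,F_m\subseteq\N^n$ such that (a) every $k$-coloring is constant on some $F_j$, and (b) every $F_j$ is a $G$-translate of $F$. Condition (a) does not involve $G$. Condition (b) is Borel in $G$, as is the condition that $F$ lie in one orbit. All remaining quantifiers range over countable sets.
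\end{proof}

\section{The Extreme Amenability and the Isomorphism Types of $A\wr H$}\label{sec:3}

\subsection{Wreath products}
Fix a countably infinite set $I$.

\begin{definition}
For a closed subgroup $H\leq\Sym(I)$, the \emph{wreath product} $A\wr H$ is the group of all permutations $g$ of $I\times\Q$ of the form
\begin{equation}\label{eq:wreath}
g(i,q)=(h(i),a_i(q)),\qquad h\in H,\quad (a_i)_{i\in I}\in A^I.
\end{equation}
We write $\pi(g)=h$.
\end{definition}

View $I\times\Q$ as a partial order, the disjoint union of the chains $\{i\}\times\Q$. Its automorphism group is $A\wr\Sym(I)$, and $\pi$ is a continuous homomorphism on this group. Hence $A\wr H=\pi^{-1}(H)$ is closed in $\Sym(I\times\Q)$.

The \emph{base} $B=\ker\pi$ is the group $A^I$ with the product topology. Let $A_i\leq B$ be its $i$th factor. For $O\subseteq I$, let $B_O\leq B$ consist of the elements whose coordinates outside $O$ are trivial. It is the closure of the subgroup generated by the $A_i$ with $i\in O$. From \eqref{eq:wreath} we get
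\begin{equation}\label{eq:conj}
gA_ig^{-1}=A_{\pi(g)(i)}\qquad\text{for all }g\in A\wr H\text{ and }i\in I.
\end{equation}

\subsection{The extreme amenability of $A\wr H$}

\begin{proposition}\label{prop:ea}
If a closed subgroup $H\leq\Sym(I)$ is extremely amenable, then so is $A\wr H$.
\end{proposition}

\begin{proof}
We have $A\wr H=BK$, where $B\cong A^\N$ is normal and $K=\{h\times\mathrm{id}_\Q: h\in H\}$ is topologically isomorphic to $H$. Apply Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Isomorphism types of $A\wr H$}

\begin{theorem}\label{thm:wreath}
For closed subgroups $H,H'\leq\Sym(I)$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $A\wr H$ and $A\wr H'$ are topologically isomorphic.
\item[\rm (ii)] $H$ and $H'$ are conjugate in $\Sym(I)$.
\end{enumerate}
\end{theorem}

If $\sigma H\sigma^{-1}=H'$, then $\sigma\times\mathrm{id}_\Q$ conjugates $A\wr H$ onto $A\wr H'$. So (ii) implies (i). The converse needs one lemma. A \emph{minimal closed normal subgroup} is one that is minimal among the nontrivial closed normal subgroups.

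\begin{lemma}\label{lem:minimal}
Let $H\leq\Sym(I)$ be closed. The minimal closed normal subgroups of $A\wr H$ are exactly the groups $B_O$, where $O$ is an $H$-orbit in $I$.
\end{lemma}

\begin{proof}
These groups are nontrivial and closed, they are normal by \eqref{eq:conj}, and distinct ones intersect trivially. So it suffices to show that every closed normal subgroup $N\neq1$ contains one of them.

Only the identity centralizes every $A_i$. Indeed, such an element lies in $B$ by \eqref{eq:conj}, and its coordinates are central in $A$, hence trivial by Lemma~\ref{lem:simple}.

Recall that two normal subgroups with trivial intersection centralize each other. Applying this to $N$ and $B$, we get $N\cap B\neq1$. Applying it to the normal subgroups $N\cap B$ and $A_i$ of $B$, we get $N\cap A_i\neq1$ for some $i$. By Lemma~\ref{lem:simple}, $A_i\leq N$. By \eqref{eq:conj}, $A_j\leq N$ for every $j$ in the orbit $O$ of $i$. Since $N$ is closed, $B_O\leq N$.
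\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}, {\rm (i)} implies {\rm (ii)}]
Let $\varphi\colon A\wr H\to A\wr H'$ be a topological isomorphism. By Lemma~\ref{lem:minimal}, in both groups $B$ is the smallest closed subgroup containing all minimal closed normal subgroups. Hence $\varphi(B)=B$. By the same lemma for the trivial permutation group, the minimal closed normal subgroups of $B=A\wr1$ are the factors $A_i$. So there is $\sigma\in\Sym(I)$ with $\varphi(A_i)=A_{\sigma(i)}$ for all $i$. Applying $\varphi$ to \eqref{eq:conj} and comparing indices gives
$$\pi(\varphi(g))(\sigma(i))=\sigma(\pi(g)(i))\qquad\text{for all }g\in A\wr H\text{ and }i\in I.$$
Thus $\pi(\varphi(g))=\sigma\pi(g)\sigma^{-1}$ for all $g$, and therefore $H'=\sigma H\sigma^{-1}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:4}

It remains to code graphs by extremely amenable permutation groups up to conjugacy. Let $S$ be the set of subsets of $\N$ with one or two elements. We identify a graph on $\N$ with the set $\Gamma\subseteq S$ consisting of its edges and all singletons. The graphs then form a closed subset of $2^S$. Let $I$ be the disjoint union of the sets $\Q^s$ for $s\in S$.

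\begin{definition}
For a graph $\Gamma$, define a homomorphism $\rho_\Gamma\colon A^\N\to\Sym(I)$ as follows. For $b=(b_n)_{n\in\N}\in A^\N$ and $x=(x_n)_{n\in s}\in\Q^s$, put
$$\rho_\Gamma(b)(x)=\begin{cases}(b_n(x_n))_{n\in s}&\text{if }s\in\Gamma,\\ x&\text{if }s\notin\Gamma.\end{cases}$$
Let $H_\Gamma$ be the image of $\rho_\Gamma$.
\end{definition}

The map $\rho_\Gamma$ is continuous. Since $\rho_\Gamma(b)$ acts on $\Q^{\{n\}}$ as $b_n$, the map is injective and its inverse is continuous. Thus $H_\Gamma$ is topologically isomorphic to $A^\N$, and is extremely amenable by Lemma~\ref{lem:closure}. It is closed in $\Sym(I)$, because a subgroup of a Polish group that is Polish in the subspace topology is closed.

\begin{theorem}\label{thm:graphs}
Two graphs $\Gamma$ and $\Gamma'$ are isomorphic if and only if $H_\Gamma$ and $H_{\Gamma'}$ are conjugate in $\Sym(I)$.
\end{theorem}

\begin{proof}
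Let $f\in S_\infty$ be an isomorphism from $\Gamma$ to $\Gamma'$. Define $\sigma\in\Sym(I)$ by sending $x\in\Q^s$ to $x\circ f^{-1}\in\Q^{f(s)}$. Then $\sigma\rho_\Gamma(b)\sigma^{-1}=\rho_{\Gamma'}((b_{f^{-1}(n)})_n)$ for all $b\in A^\N$, so $\sigma H_\Gamma\sigma^{-1}=H_{\Gamma'}$.

For the converse, note that the infinite orbits of $H_\Gamma$ are the sets $\Q^s$ with $s\in\Gamma$. The pointwise stabilizer of such an orbit is
$$K_s=\{\rho_\Gamma(b): b_n=1\text{ for all }n\in s\}.$$
As $\rho_\Gamma$ is injective, for $s,t\in\Gamma$ we have
$$s\subseteq t\iff K_s\supseteq K_t.$$
The same holds for $\Gamma'$. A permutation conjugating $H_\Gamma$ onto $H_{\Gamma'}$ matches up their infinite orbits and conjugates the corresponding pointwise stabilizers. It therefore induces an isomorphism of partial orders $(\Gamma,\subseteq)\cong(\Gamma',\subseteq)$. In these orders the vertices are the minimal elements, and two distinct vertices are adjacent exactly when they have a common upper bound. Hence the graphs are isomorphic.
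\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $I\times\Q$ with $\N$ by a fixed bijection, and put $G_\Gamma=A\wr H_\Gamma$. By Proposition~\ref{prop:ea}, $G_\Gamma\in\EA$. By Theorems~\ref{thm:graphs} and~\ref{thm:wreath},
$$\Gamma\cong\Gamma'\iff H_\Gamma\text{ and }H_{\Gamma'}\text{ are conjugate}\iff G_\Gamma\cong_\EA G_{\Gamma'}.$$

Finally, we check that $\Gamma\mapsto G_\Gamma$ is Borel. The elements of $G_\Gamma$ are the maps
$$(x,q)\mapsto(\rho_\Gamma(b)(x),a_x(q)),\qquad b\in A^\N,\quad a\in A^I.$$
For $x\in\Q^s$, this formula depends on $\Gamma$ only through whether $s\in\Gamma$. So whether some element of $G_\Gamma$ sends one given finite tuple to another depends on only finitely many coordinates of $\Gamma\in2^S$. Thus the preimage of each generating Borel set is clopen.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:Borel}, because graph isomorphism has continuum many classes and is not Borel.

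\end{document}
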